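\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hh}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathscr F}
\newcommand{\E}{\mathscr E}
\newcommand{\bd}{\bar d}

\title[$L^p$ Hodge theory for fibred boundary manifolds]{$L^p$ cohomology and Hodge decomposition for fibred boundary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

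\begin{abstract}
We compute the reduced $L^p$ cohomology of manifolds with fibred boundary metrics, and we determine exactly when their $L^p$ Hodge decomposition holds, in every dimension $n\geq2$, in every degree and for every $p\in(1,\infty)$. The decomposition holds if and only if $|\frac12-\frac1p|$ lies below an explicit spectral threshold and the $L^q$ Betti number is constant for $q$ between $p$ and $p'$. The class considered contains the asymptotically conical, asymptotically cylindrical, ALF and ALG manifolds, and no rate of convergence is required of the metric. For ALE manifolds we recover the results of Devyver and Kr\"oncke and settle the two cases they left open: dimension two, and the Hodge--Sobolev decomposition for $p=n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study reduced $L^p$ cohomology and the $L^p$ Hodge decomposition on complete manifolds whose ends fibre over cones. For asymptotically locally Euclidean (ALE) manifolds of dimension $n\geq3$, Devyver and Kr\"oncke \cite{DK} computed the cohomology and found the exponents for which the decomposition holds. They ask what happens when $n=2$, and whether the Sobolev version of the decomposition survives at $p=n$. We answer both questions in the course of treating the following, much larger, class.

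\begin{Def}\label{def:fb}
A connected, oriented, non-compact Riemannian manifold $(M,g)$ of dimension $n\geq2$ is a \emph{fibred boundary manifold} if the complement of some relatively compact open set is diffeomorphic to $[1,\infty)_r\times Y$, with $Y$ closed, and the following holds. Each component of $Y$ is the total space of a Riemannian submersion $\pi$ onto a closed manifold $(\Sigma,h)$, with metric $g_Y=\pi^*h+g_F$, and
\[
|g-g_0|_{g_0}\to0\quad\text{as }r\to\infty,\qquad\text{where }\ g_0=dr^2+r^2\pi^*h+g_F .
\]
We put $m=\dim\Sigma+1$. This number may depend on the end, and we regard it as a locally constant function on $Y$. The ends are \emph{conical} if $\pi$ is the identity.
\end{Def}

The metric $g$ is smooth, but we assume no decay rate for $g-g_0$ and no bound on its derivatives. Examples are the asymptotically conical manifolds with arbitrary cross-section, the asymptotically cylindrical manifolds, the ALF and ALG gravitational instantons, and connected sums of products $\R^m\times F$ with $F$ closed.

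Let $p\in(1,\infty)$, with conjugate exponent $p'$. We write $Z^k_p$ for the space of closed $L^p$ forms of degree $k$, and $B^k_p$ for the $L^p$ closure of $dC_c^\infty(\Lambda^{k-1}M)$. The spaces $Z^{*k}_p$ and $B^{*k}_p$ of $k$-forms are defined in the same way with $d^*$. We set
\[
\overline H{}^k_p(M)=Z^k_p/B^k_p,\qquad b_k(p)=\dim\overline H{}^k_p(M),\qquad \Hh^k_p=Z^k_p\cap Z^{*k}_p .
\]
The index $k$ is often omitted. A form on $M$ is called \emph{harmonic} if it is closed and coclosed.

Let $\F^j$ be the space of forms on $Y$ that are sums of terms with at least $j$ factors pulled back from $\Sigma$. The integer $j$ may depend on the component of $Y$. Let $\A^k$ be the space of smooth $k$-forms $\omega$ on $M$ that agree, for large $r$, with the pullback of a form $\omega_Y$ on $Y$. Define
\[
I^k_j=\frac{\{\omega\in\A^k\,;\ d\omega=0,\ \omega_Y\in\F^j\}}{\{d\alpha\,;\ \alpha\in\A^{k-1},\ \alpha_Y\in\F^{j-1},\ d\alpha_Y\in\F^j\}} .
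\]
These groups do not depend on the metric. Our first result is:

\begin{Thm}\label{thm:coh}
Let $M$ be a fibred boundary manifold, $k\in\{0,\dots,n\}$ and $p\in(1,\infty)$. Put $j^-(p)=\lceil m/p\rceil$ and $j^+(p)=\lfloor m/p\rfloor+1$. Then $b_k(p)<\infty$ and
\[
\overline H{}^k_p(M)\simeq\im\big(I^k_{j^+(p)}\to I^k_{j^-(p)}\big).
\]
In particular, if the ends are conical, then
\begin{equation}\label{eq:conic}
\overline H{}^k_p(M)\simeq
\begin{cases}
H^k_c(M),& kp<n,\\
\im\big(H^k_c(M)\to H^k(M)\big),& kp=n,\\
H^k(M),& kp>n.
\end{cases}
\end{equation}
\end{Thm}

Thus $b_k$ is a step function that can only jump when $m/p$ is an integer on some end. We denote its one-sided limits by $b_k(p^\pm)$.

Let us compare this with earlier work. The groups $I^k_j$ are de Rham models for the intersection cohomology of the space obtained by collapsing the fibres at infinity, although we will not use this. For $p=2$, Theorem \ref{thm:coh} is the theorem of Hausel, Hunsicker and Mazzeo \cite{HHM}, which Kottke and Rochon \cite{KR} have extended to certain quasi-fibred boundary metrics. For $p\neq2$ we know of no earlier computation in the presence of a non-trivial fibration. The special case \eqref{eq:conic} contains the dimension count in \cite[Theorem 1.1]{DK}. It is close to the results of Gol'dshtein, Kuz'minov and Shvedov on warped cylinders \cite{GKS}, and may be known to specialists. The analogous question for conical singularities was settled by Youssin \cite{Yo}.

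\medskip

Our main result concerns the following property.

\begin{Def}
The \emph{$L^p$ Hodge decomposition} holds in degree $k$ if
\begin{equation}\label{eq:Hp}\tag{$\mathscr H_p$}
L^p(\Lambda^kM)=B^k_p\oplus B^{*k}_p\oplus\Hh^k_p .
\end{equation}
\end{Def}

The three summands are closed, so the projectors are then bounded by the open mapping theorem. In \cite{DK} the last summand is written as the $L^p$ kernel of the Hodge Laplacian. On the manifolds considered there, and on their two-dimensional analogues, this is the same space (Remark \ref{rem:ker}).

The usual route to \eqref{eq:Hp} goes through Riesz transforms. Guillarmou and Sher \cite{GS} found the range of boundedness of the Riesz transform on forms on asymptotically conical manifolds, assuming a decay rate for the metric and the absence of zero-resonances. For the scalar Riesz transform and the Hodge projector on $1$-forms, see \cite{CCH} for Euclidean ends and \cite{HS,He} for product ends. The low energy resolvent of fibred boundary metrics is constructed, under spectral assumptions, in \cite{GTV}. A direct approach, by weighted Sobolev spaces, is taken in \cite{DK}. To our knowledge, the exponents for which \eqref{eq:Hp} holds had not been determined for general conical ends, nor for fibred ones.

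The answer involves the spectrum of the base. On each end, the harmonic $l$-forms of the fibres make up a flat vector bundle $\mathbf H^l\to\Sigma$. We give it the fibrewise $L^2$ metric, and denote by $\bd$ its twisted de Rham differential. Let $S_k$ be the set of all numbers
\[
\frac1m\sqrt{\Big(\frac m2-j\Big)^2+\mu},\qquad \mu>0\ \text{ an eigenvalue of $\bd\,\bd^*$ on }\Omega^j(\Sigma;\mathbf H^{k-j}),
\]
taken over all $j$ and all ends. It has finitely many points in each bounded interval. We put
\[
s_k=\inf S_k\in(0,\infty],\qquad s(p)=\Big|\frac12-\frac1p\Big| .
\]

\begin{Thm}\label{thm:hodge}
Let $M$ be a fibred boundary manifold, $k\in\{0,\dots,n\}$ and $p\in(1,\infty)$.
\begin{itemize}
\item[(a)] The space $B^k_p+B^{*k}_p$ is closed if and only if $s(p)\notin S_k$.
\item[(b)] The decomposition \eqref{eq:Hp} holds in degree $k$ if and only if
\begin{itemize}
\item[(i)] $s(p)<s_k$, and
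\item[(ii)] $b_k$ is constant on the closed interval with endpoints $p$ and $p'$.
\end{itemize}
\end{itemize}
\end{Thm}

\begin{Rem}
By Theorem \ref{thm:coh}, condition (ii) is topological. For conical ends, $1\leq k\leq n/2$ and $p>2$, it is automatic if $p<n/k$. It says that $H^k_c(M)\to H^k(M)$ is injective if $p=n/k$, and that this map is bijective if $p>n/k$.
\end{Rem}

When \eqref{eq:Hp} fails, there is a substitute.

\begin{Thm}\label{thm:mod}
Let $M$ be a fibred boundary manifold, $p\geq2$ and $s(p)\notin S_k$.
\begin{itemize}
\item[(a)] The space $\Hh^k_p$ is finite dimensional and maps onto $\overline H{}^k_p(M)$. One has
\[
L^p(\Lambda^kM)=(B_p+B_p^*)\oplus\Hh_{p'} ,
\]
and $B_{p'}\oplus B^*_{p'}\oplus\Hh_{p'}$ is closed in $L^{p'}$, of codimension $\dim\Hh_p-\dim\Hh_{p'}$.
\item[(b)] If $s(p)<s_k$, then
\[
\dim\Hh^k_p=b_k(p')+\sum_{p'\leq q<p}\big(b_k(q^+)-b_k(q)\big).
\]
\item[(c)] If $s(p)<s_k$ and the ends are conical, then $B_p\cap B_p^*=\{0\}$ and $\dim\Hh_p+\dim\Hh_{p'}=b_k(p)+b_k(p')$.
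\end{itemize}
\end{Thm}

We call $M$ \emph{ALE} if its ends are conical and each component of $Y$ is a quotient of the unit sphere. Part (a) of the next corollary is \cite[Theorem 1.6]{DK}, now with no decay assumption. Part (b) solves the open problem stated in the introduction of \cite{DK}.

\begin{Cor}\label{cor:ale}
Let $M$ be ALE with $N$ ends.
\begin{itemize}
\item[(a)] Let $n\geq3$. Then \eqref{eq:Hp} fails exactly when $k\in\{1,n-1\}$, $N\geq2$ and $p\notin(\frac n{n-1},n)$. In that case $L^p=B_p\oplus B_p^*\oplus\Hh_{p'}$ for $p\geq n$, and $B_p\oplus B_p^*\oplus\Hh_p$ is closed of codimension $N-1$ for $p\leq\frac n{n-1}$.
\item[(b)] Let $n=2$, let $M$ have genus $\gamma$, and let $k=1$ (the degrees $0$ and $2$ are trivial). Then $b_1(2)=2\gamma$ and $b_1(p)=2\gamma+N-1$ for $p\neq2$. The decomposition \eqref{eq:Hp} holds if and only if $p=2$ or $N=1$. For $p>2$,
\[
\dim\Hh_p=2\gamma+2(N-1),\qquad L^p=B_p\oplus B^*_p\oplus\Hh_2 .
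\]
For $p<2$, $\Hh_p=\Hh_2$ and $B_p\oplus B_p^*\oplus\Hh_p$ is closed of codimension $2(N-1)$.
\end{itemize}
\end{Cor}

As a fibred example, \eqref{eq:Hp} holds for $2$-forms on Taub--NUT space exactly when $\frac32<p<3$ (Example \ref{ex:tn}). We also determine when, on conical ends, the exact and coexact components have potentials with gradient in $L^p$ (Theorem \ref{thm:sob}). On ALE manifolds, under a first derivative bound on the metric, they always do. This includes the case $p=n$ left open in \cite[Remark 7.3]{DK}. We do not compute $\dim\Hh_p$ when $s(p)\geq s_k$.

Our method uses neither Riesz transforms nor the Fredholm theory of the Laplacian. A homotopy operator on $Y$ attaches to each closed $L^p$ form a finite dimensional piece of data, its \emph{period}. Once the periods are set aside, a blow-down argument shows that the only obstruction is the spectrum of the base. This is why the exponents at which the cohomology jumps need no separate treatment. The blow-down is in the spirit of Simon's three-annulus argument \cite{Si}, combined with the adiabatic limit of Mazzeo and Melrose \cite{MM}.

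\medskip

The article is organized as follows. Section 2 describes closed forms at infinity, and Section 3 proves Theorem \ref{thm:coh}. Section 4 contains the main estimate. Section 5 deals with the Hodge projectors. In Section 6 we prove Theorems \ref{thm:hodge} and \ref{thm:mod} and Corollary \ref{cor:ale}. Section 7 treats Hodge--Sobolev decompositions. The two appendices construct the homotopy operator and establish the local elliptic estimates.

\section{The setting, and closed forms at infinity}

From now on $M$ is a fibred boundary manifold. We put $t=\log r$, and $r=1$ on the compact part. Estimates at infinity are made on one end at a time, with the norms of $g_0$, and $A_i$ denotes the region $\{i\leq t\leq i+1\}$ of that end. We write $*$ and $*_0$ for the Hodge stars of $g$ and $g_0$. We fix a smooth function $\chi(t)$ that vanishes for $t\leq\frac12$ and on the compact part, and equals $1$ for $t\geq1$.

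Forms on an end are graded by their horizontal degree, $dt$ being horizontal. If $\omega_j$ is the component of $\omega$ of horizontal degree $j$, then
\begin{equation}\label{eq:norm}
\|\omega\|_{L^p(A_i)}\asymp\sum_je^{(m/p-j)i}\|\omega_j\|_{L^p(A_i,\,dt^2+g_Y)} .
\end{equation}
In particular, the pullback of a form on $Y$ is in $L^p$ if and only if it lies in $\F^{j^+(p)}$.

For the $L^2$ pairing, the annihilators of $B_p$ and $B_p^*$ in $L^{p'}$ are $Z^*_{p'}$ and $Z_{p'}$. Using reflexivity and the Hodge star, we deduce
\begin{equation}\label{eq:dual}
(B_p+B_p^*)^\perp=\Hh_{p'},\qquad \dim Z^{*k}_p/B^{*k}_p=b_{n-k}(p)=b_k(p'),\qquad \dim\Hh^k_2=b_k(2).
\end{equation}
The next two lemmas are proved in Appendices B and A respectively.

\begin{Lem}\label{lem:incl}
If $1<p\leq q<\infty$, every harmonic form in $L^p+L^q$ lies in $L^q$. In particular $\Hh_p\subset\Hh_q$.
\end{Lem}

\begin{Lem}\label{lem:hom}
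On each component of $Y$ there are operators $K$ and $\Pi$ on forms, of degrees $-1$ and $0$, with the following properties.
\begin{itemize}
\item[(a)] $d_YK+Kd_Y=1-\Pi$. The operators and their adjoints are continuous on smooth forms and on every $L^p(Y)$.
\item[(b)] $\Pi\F^j\subset\F^j$ and $K\F^j\subset\F^{j-1}$.
\item[(c)] $\Pi$ is a projection with smooth kernel onto a finite dimensional subcomplex $W$, and $d_Y(W\cap\F^j)\subset\F^{j+2}$.
\end{itemize}
\end{Lem}

For conical ends, (c) forces $d_YW=0$, so that $W\simeq H^*(Y)$.

We let these operators act on the ends by $K(u+dt\wedge v)=Ku-dt\wedge Kv$ and $\Pi(u+dt\wedge v)=\Pi u+dt\wedge\Pi v$. Then $dK+Kd=1-\Pi$ in the sense of distributions, and by \eqref{eq:norm},
\begin{equation}\label{eq:Kbound}
\|\Pi\omega\|_{L^p(A_i)}+\|r^{-1}K\omega\|_{L^p(A_i)}\leq C\|\omega\|_{L^p(A_i)} .
\end{equation}

\begin{Lem}\label{lem:cut}
Suppose that $d\alpha\in L^p$, and that either $\alpha/r\in L^p$, or $\alpha\in\A^{k-1}$ and $\alpha_Y\in\F^{j^-(p)-1}$. Then $d\alpha\in B_p$.
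\end{Lem}

\begin{proof}
Let $\theta_T=1-\chi(t/T)$. By mollification $d(\theta_T\alpha)\in B_p$, so it suffices to see that $d\theta_T\wedge\alpha\to0$ in $L^p$. In the first case this follows from $|d\theta_T|\leq C/(Tr)$. In the second, $m-pj^-(p)\leq0$, so that $\|d\theta_T\wedge\alpha\|_p^p\leq C\int|\theta_T'|^p\,dt\leq CT^{1-p}$.
\end{proof}

Let $\zeta\in Z^k_p$, and write $j^\pm=j^\pm(p)$. On the ends we have
\[
\Pi\zeta=\phi_\zeta(t)+dt\wedge\psi(t),
\]
where $\phi_\zeta$ and $\psi$ take values in $W$. We call $\phi_\zeta$ the \emph{period} of $\zeta$. Fix a basis $(e_\beta)$ of $W^{k-1}$, with each $e_\beta$ supported in one component, and integers $j_\beta$ such that $W^{k-1}\cap\F^j$ is spanned by the $e_\beta$ with $j_\beta\geq j$. Write $\psi=\sum\psi_\beta e_\beta$ and $a_\beta=m/p-j_\beta-1$. The coefficient of $e_\beta$ in $\Pi v$ vanishes for $v\in\F^{j_\beta+1}$, so \eqref{eq:norm} gives
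\begin{equation}\label{eq:psi}
\|e^{a_\beta t}\psi_\beta\|_{L^p(0,\infty)}\leq C\|\zeta\|_p .
\end{equation}
We define a primitive $\Psi=\sum\Psi_\beta e_\beta$ of $\psi$ by
\[
\Psi_\beta(t)=-\int_t^\infty\psi_\beta\quad\text{if }a_\beta>0,\qquad \Psi_\beta(t)=\int_0^t\psi_\beta\quad\text{if }a_\beta\leq0 .
\]
The second case occurs exactly when $j_\beta\geq j^--1$. Hence, if $\psi$ vanishes for large $t$, then $\Psi$ is eventually equal to a constant $\Psi_Y$, and
\begin{equation}\label{eq:PsiY}
\Psi_Y\in\F^{j^--1},\qquad d_Y\Psi_Y\in\F^{j^-+1}.
\end{equation}

\begin{Pro}\label{pro:normal}
The form $\zeta_\infty=\phi_\zeta-d_Y\Psi$ is independent of $t$ and lies in $W\cap\F^{j^+}$. It satisfies
\begin{equation}\label{eq:per}
\|\phi_\zeta-\zeta_\infty\|_{L^p(A_i)}\leq C(1+i)e^{-i}\|\zeta\|_p .
\end{equation}
The form $\hat\zeta=\zeta-d\big(\chi(K\zeta+\Psi)\big)$ equals $\zeta_\infty$ for $t\geq1$, and $\zeta-\hat\zeta\in B_p$. Both $\zeta_\infty$ and $\hat\zeta\in L^p$ depend linearly and continuously on $\zeta$.
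\end{Pro}

\begin{proof}
Since $\Pi\zeta$ is closed, $\partial_t\phi_\zeta=d_Y\psi$, so $\zeta_\infty$ is constant. By \eqref{eq:psi} and H\"older's inequality, $|\Psi_\beta(t)|\leq C(1+t)e^{-a_\beta t}\|\zeta\|_p$. As $d_Ye_\beta\in\F^{j_\beta+2}$, this and \eqref{eq:norm} give \eqref{eq:per}. By \eqref{eq:Kbound}, $\zeta_\infty$ is then in $L^p$ with norm at most $C\|\zeta\|_p$. In particular it lies in $\F^{j^+}$.

On the ends, $\zeta=dK\zeta+\Pi\zeta=dK\zeta+d\Psi+\zeta_\infty$. This gives the value of $\hat\zeta$ for $t\geq1$. By \eqref{eq:Kbound} and Lemma \ref{lem:cut}, $d(\chi K\zeta)$ lies in $B_p$, and it depends continuously on $\zeta$. The bound on $\Psi_\beta$ shows that $\psi\mapsto d(\chi\Psi)\in L^p$ is continuous for the weighted norms in \eqref{eq:psi}. For smooth compactly supported $\psi$ we have $d(\chi\Psi)\in B_p$, by \eqref{eq:PsiY} and Lemma \ref{lem:cut}. By density this holds for all $\psi$.
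\end{proof}

Since $j^+>m/p$, there is in particular $\delta=\delta(p)>0$ such that
\begin{equation}\label{eq:perdecay}
\|\phi_\zeta\|_{L^p(A_i)}\leq Ce^{-\delta i}\|\zeta\|_p\qquad\text{for all }\zeta\in Z_p .
\end{equation}

\section{$L^p$ cohomology}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
Let $\zeta\in Z^k_p$. The closed form $\hat\zeta$ is smooth outside a compact set. By de Rham's regularization (see Appendix A), $\hat\zeta-d\gamma$ is smooth for some compactly supported $\gamma\in L^p$. This smooth form lies in $\A^k$, has boundary value $\zeta_\infty\in\F^{j^+}$, and is congruent to $\zeta$ modulo $B_p$. Let $\Lambda\zeta$ be its class in $I^k_{j^-}$. The class does not depend on $\gamma$, because compactly supported currents also compute $H^*_c(M)$ \cite{dR}.

The linear map $\Lambda$ is continuous and has finite rank. Indeed, the forms $\zeta_\infty$ range over a finite dimensional space. For $v$ in this space choose, linearly in $v$, a closed form $\omega_v\in\A^k$ with boundary value $v$. Then $\hat\zeta-\omega_{\zeta_\infty}$ is closed and supported in a fixed compact set. Its class in the finite dimensional space $H^k_c(M)$ is determined by its integrals against finitely many smooth closed forms.

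Now let $\omega\in\A^k$ be closed with $\omega_Y\in\F^{j^+}$. Then $\omega\in Z_p$, and $\omega-\hat\omega$ is the differential of $\chi(K\omega+\Psi)\in\A^{k-1}$. The boundary value $K\omega_Y+\Psi_Y$ of this primitive lies in $\F^{j^--1}$. Hence $\Lambda\omega$ is the class of $\omega$ itself. This has two consequences. The image of $\Lambda$ is that of $I^k_{j^+}\to I^k_{j^-}$. Moreover $\Lambda$ vanishes on $dC_c^\infty$, hence on $B_p$.

Conversely, if $\Lambda\zeta=0$, then $\hat\zeta-d\gamma=d\alpha$ with $\alpha\in\A^{k-1}$ and $\alpha_Y\in\F^{j^--1}$. By Lemma \ref{lem:cut}, $\zeta\in B_p$. So $\ker\Lambda=B_p$, which proves the general statement.

For conical ends, the horizontal degree is the degree. Therefore $I^k_j=H^k(M)$ for $j\leq k$ and $I^k_j=H^k_c(M)$ for $j>k$, and \eqref{eq:conic} follows.
\end{proof}

\section{Decay of harmonic forms}

\subsection*{The limit problem}
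Fix an end. Write $d_Y=d_0+d_1+d_2$, where $d_a$ raises the horizontal degree by $a$. The operator $d_0$ is the differential along the fibres. The space $\E=\ker d_0\cap\ker d_0^*$ of fibrewise harmonic forms is $\bigoplus_{j,l}\Omega^j(\Sigma;\mathbf H^l)$, and $\bd$ is $d_1$ followed by the orthogonal projection onto $\E$. From $d_0d_1+d_1d_0=0$ and Hodge theory on the fibres, we get
\begin{equation}\label{eq:corr}
d_1\psi-\bd\psi\in\im d_0,\qquad d_1^*\psi-\bd^*\psi\in\im d_0^*\qquad\text{for }\psi\in\E,
\end{equation}
with smooth primitives. Let $\E_0=\ker\bd\cap\ker\bd^*\subset\E$. The spaces $\E$ and $\E_0$ are graded by horizontal degree and are preserved by the Hodge star of $Y$.

Extend $g_0=e^{2t}(dt^2+\pi^*h)+g_F$ to $\R\times Y$, and put $\bd_C=\bd+dt\wedge\partial_t$. We call a fibrewise harmonic form $\omega$ on $\R\times Y$ a \emph{limit field} if $\bd_C\omega=0$ and $\bd_C*_0\omega=0$. For the component $u+dt\wedge v$ of horizontal degree $j$, these equations read
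\begin{equation}\label{eq:ode}
\bd u=0,\qquad\partial_tu=\bd v,\qquad\bd^*v=0,\qquad\bd^*u=\partial_tv+(m-2j)v .
\end{equation}
They are solved by separation of variables, as in \cite{Ch}. Let $\psi\in\Omega^{j-1}(\Sigma;\mathbf H^{k-j})$ satisfy $\bd^*\bd\psi=\mu\psi$ with $\mu>0$, and put $\lambda=\sqrt{(m/2-j)^2+\mu}$, so that $\lambda/m\in S_k$. Then $\bd_C(a(t)\psi)$ is a limit field if and only if $\ddot a+(m-2j)\dot a=\mu a$. The solutions are spanned by
\begin{equation}\label{eq:modes}
a(t)=e^{zt},\qquad z=j-\frac m2\pm\lambda .
\end{equation}

\begin{Lem}\label{lem:liouville}
Let $0<\kappa<\dist(s(p),S_k)$. Let $\omega=u+dt\wedge v$ be a limit field of degree $k$ such that $u(t)$ and $v(t)$ are orthogonal to $\E_0$, and $\|\omega\|_{L^p(A_i)}\leq Ce^{\kappa|i|}$ for all $i\in\Z$. Then $\omega=0$.
\end{Lem}

\begin{proof}
We may assume that $\omega$ has pure horizontal degree $j$. By \eqref{eq:ode} and the Hodge decomposition on $\Sigma$, $u$ is determined by the functions $a=\mu^{-1}\langle u,\bd\psi\rangle$, and $v$ by the functions $\langle v,\psi\rangle$, where $\psi$ runs through the eigenforms above. Moreover $\dot a=\langle v,\psi\rangle$ and $\ddot a+(m-2j)\dot a=\mu a$. So $e^{(m/p-j)t}a(t)$ is a combination of two exponentials, with the distinct exponents $m(\frac1p-\frac12)\pm\lambda$. Both have modulus larger than $\kappa$. The $L^p$ norm of this function on $[i,i+1]$ is $O(e^{\kappa|i|})$ as $i\to\pm\infty$, so $a=0$.
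\end{proof}

\subsection*{Blow-down}
For an integer $T\geq0$ and a form $\omega$ on the end, put $R=e^T$ and
\[
\omega^T(t,y)=\sum_jR^{m/p-j}\,\omega_j(t+T,y).
\]
Then $\|\omega^T\|_{L^p(A_i)}=\|\omega\|_{L^p(A_{i+T})}$ and $(*_0\omega)^T=*_0\omega^T$. Furthermore $R\,(d\omega)^T=d_R\omega^T$, where
\[
d_R=Rd_0+d_1+R^{-1}d_2+dt\wedge\partial_t .
\]
The following compactness statement is proved in Appendix B.

\begin{Lem}\label{lem:compact}
Let $\zeta_\nu$ and $\eta_\nu$ be sequences of forms of degrees $k$ and $n-k$, bounded in $L^p_\loc$. In each of the following cases, a subsequence of $\zeta_\nu$ converges in $L^p_\loc$.
\begin{itemize}
\item[(a)] The forms are defined on open sets exhausting $\R\times Y$, they are $d_{R_\nu}$-closed with $R_\nu\to\infty$, and $*_0\zeta_\nu-\eta_\nu\to0$ in $L^p_\loc$.
\item[(b)] The forms are closed forms on $M$, and $*\zeta_\nu-\eta_\nu\to0$ in $L^p_\loc$.
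\end{itemize}
\end{Lem}

We come to the main estimate.

\begin{Pro}\label{pro:est}
Let $0<\kappa<\dist(s(p),S_k)$. For $\zeta\in Z^k_p$ and $\eta\in Z^{n-k}_p$, put, on a given end,
\[
x_i=\|\zeta\|_{L^p(A_i)},\qquad y_i=\|*\zeta-\eta\|_{L^p(A_i)}+\|\phi_\zeta\|_{L^p(A_i)}+\|\phi_\eta\|_{L^p(A_i)} .
\]
There is a constant $C$, independent of $\zeta$ and $\eta$, such that for all $i\geq0$,
\begin{equation}\label{eq:est}
x_i\leq C\sup_{l\geq0}e^{-\kappa|i-l|}y_l+Ce^{-\kappa i}\|\zeta\|_p .
\end{equation}
\end{Pro}

\begin{proof}
Let $X_i=\sup_le^{-\kappa|i-l|}x_l$ and $Y_i=\sup_le^{-\kappa|i-l|}y_l$. These numbers are finite. We claim that there are $i_0$ and $C_0$, independent of $\zeta$ and $\eta$, such that
\begin{equation}\label{eq:claim}
x_i\leq\tfrac12X_i+C_0Y_i\qquad\text{for }i\geq i_0 .
\end{equation}
Granting this, we insert \eqref{eq:claim} in the definition of $X_i$. The triangle inequality gives $X_i\leq\frac12X_i+C_0Y_i+e^{-\kappa(i-i_0)}\sup_lx_l$, and \eqref{eq:est} follows.

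Suppose that \eqref{eq:claim} is false. Then there are integers $T_\nu\to\infty$ and pairs $(\zeta_\nu,\eta_\nu)$ for which $x_{T_\nu}=1$, $X_{T_\nu}\leq2$ and $Y_{T_\nu}\to0$. Put $R_\nu=e^{T_\nu}$. The forms $\zeta_\nu^{T_\nu}$ and $\eta_\nu^{T_\nu}$ satisfy the assumptions of Lemma \ref{lem:compact}(a), because $|*-*_0|\to0$ at infinity. Along a subsequence they converge in $L^p_\loc$, to $\omega$ and $*_0\omega$ respectively, with
\[
\|\omega\|_{L^p(A_0)}=1,\qquad\|\omega\|_{L^p(A_i)}\leq2e^{\kappa|i|}\quad(i\in\Z).
\]
We show that this contradicts Lemma \ref{lem:liouville}. Pairings and adjoints below refer to $dt^2+g_Y$.

Dividing the equations by $R_\nu$ and passing to the limit gives $d_0\omega=0$ and $d_0*_0\omega=0$. So $\omega$ is fibrewise harmonic. If we test the equations against fibrewise harmonic forms, the term $R_\nu d_0$ drops out. In the limit we find $\bd_C\omega=0$ and $\bd_C*_0\omega=0$. Thus $\omega=u+dt\wedge v$ is a limit field.

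Let $u_\nu$ be the part of $\zeta_\nu$ not involving $dt$. Then $d_Yu_\nu=0$, so $u_\nu=\phi_{\zeta_\nu}+d_YKu_\nu$. After rescaling, this becomes
\[
u_\nu^{T_\nu}=\phi_{\zeta_\nu}^{T_\nu}+(R_\nu d_0+d_1+R_\nu^{-1}d_2)w_\nu,\qquad w_\nu=R_\nu^{-1}(Ku_\nu)^{T_\nu}.
\]
The first term on the right tends to $0$ in $L^p_\loc$. By \eqref{eq:Kbound}, $w_\nu$ is bounded in $L^p_\loc$, and we may assume that it converges weakly to some $w$. Dividing by $R_\nu$ shows that $d_0w=0$. For $\beta\in\E_0$ and $f\in C_c^\infty(\R)$ we have $d_0^*\beta=0$, so in the limit
\[
\langle u,f\beta\rangle=\langle w,f\,d_1^*\beta\rangle .
\]
The right-hand side vanishes, since $d_1^*\beta\in\im d_0^*$ by \eqref{eq:corr}. Hence $u(t)\perp\E_0$. The same argument applied to $\eta_\nu$ shows that the part of $*_0\omega$ not involving $dt$ is orthogonal to $\E_0$. Equivalently, $v(t)\perp\E_0$. Lemma \ref{lem:liouville} now gives $\omega=0$, a contradiction.
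\end{proof}

\section{Hodge projectors}

We first prove part (a) of Theorem \ref{thm:hodge}, in two steps.

\begin{Pro}\label{pro:closed}
If $s(p)\notin S_k$, then $\Hh^k_p$ is finite dimensional and $B_p+B_p^*$ is closed. If moreover $p\geq2$, then
\begin{equation}\label{eq:moddec}
L^p(\Lambda^kM)=(B_p+B_p^*)\oplus\Hh_{p'} .
\end{equation}
\end{Pro}

\begin{proof}
Consider the operator $(\zeta,\eta)\mapsto*\zeta-\eta$ on $Z^k_p\times Z^{n-k}_p$. Let $(\zeta_\nu,\eta_\nu)$ be a bounded sequence whose image tends to $0$. By \eqref{eq:est} and \eqref{eq:perdecay}, there is $\delta>0$ such that
\[
\|\zeta_\nu\|_{L^p(A_i)}\leq C\sum_le^{-\kappa|i-l|}\|*\zeta_\nu-\eta_\nu\|_{L^p(A_l)}+Ce^{-\delta i}.
\]
Young's inequality gives $\limsup_\nu\|\zeta_\nu\|_{L^p(t\geq i)}\leq Ce^{-\delta i}$. Together with Lemma \ref{lem:compact}(b), this shows that a subsequence of $(\zeta_\nu,\eta_\nu)$ converges in $L^p$.

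An operator with this property has finite dimensional kernel, and maps closed subspaces to closed subspaces. Here the kernel is isomorphic to $\Hh_p^k$, and the image of $B^k_p\times B^{n-k}_p$ is $*(B^k_p+B^{*k}_p)$.

By \eqref{eq:dual}, $B_p+B_p^*$ is therefore the annihilator of $\Hh_{p'}$. If $p\geq2$, then $\Hh_{p'}$ is a finite dimensional subspace of $L^p\cap L^{p'}$, on which the pairing is positive definite. This gives \eqref{eq:moddec}.
\end{proof}

\begin{Pro}\label{pro:notclosed}
If $s(p)\in S_k$, then $B_p+B_p^*$ is not closed.
\end{Pro}

\begin{proof}
The sum of two closed subspaces is closed if and only if the sum of their annihilators is closed \cite[Theorem 2.16]{Br}. So $B_p+B_p^*$ is closed if and only if $Z_{p'}+Z^*_{p'}$ is. By Theorem \ref{thm:coh}, the latter space contains $B_{p'}+B^*_{p'}$ with finite codimension. An operator range of finite codimension in a Banach space is closed, so these two spaces are closed together. We may therefore assume $p<2$.

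Then $B_p\cap B^*_p\subset\Hh_p\subset\Hh_{p'}=(B_p+B_p^*)^\perp$, so $B_p\cap B_p^*=\{0\}$. If the sum were closed, the open mapping theorem would give
\begin{equation}\label{eq:bdd}
\|\zeta\|_p\leq C\|*\zeta-\eta\|_p\qquad\text{for }\zeta\in B^k_p,\ \eta\in B^{n-k}_p .
\end{equation}

By assumption, on some end there is a solution \eqref{eq:modes} with $\lambda=m/p-m/2$ and $z=j-m/2-\lambda=j-m/p$. The limit field $\omega=\bd_C(e^{zt}\psi)$ then has the same positive $L^p$ norm on every $A_i$. By \eqref{eq:corr} there is a form $\gamma$ on $Y$, of horizontal degree $j$, with $d_0\gamma=d_1\psi-\bd\psi$. Then $d_Y(\psi-\gamma)-\bd\psi\in\F^{j+1}$, and hence
\[
d\big(e^{zt}(\psi-\gamma)\big)=\omega+O(r^{-m/p-1}).
\]
Let $\chi_i(t)=\chi(t-i)\chi(2i-t)$ on this end, and $\zeta_i=d(\chi_ie^{zt}(\psi-\gamma))\in B_p^k$. The terms containing $d\chi_i$ are $O(r^{-m/p})$ and live on two of the regions $A_l$. Therefore $\|\zeta_i-\chi_i\omega\|_p=O(1)$.

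Next, $*_0\omega=e^{z^*t}(u^*+dt\wedge v^*)$ with $u^*,v^*\in\E$ and $z^*=m/2-j-\lambda\neq0$. This form is $\bd_C$-closed, so it equals $\bd_C(e^{z^*t}v^*/z^*)$. The same construction thus gives $\eta_i\in B_p^{n-k}$, supported in $\{i\leq t\leq2i\}$, with $\|\eta_i-\chi_i*_0\omega\|_p=O(1)$. Since $|*-*_0|\to0$, we obtain
\[
\|\zeta_i\|_p\asymp i^{1/p},\qquad\|*\zeta_i-\eta_i\|_p=o(i^{1/p}).
\]
This contradicts \eqref{eq:bdd}.
\end{proof}

The next proposition compares the projectors for different exponents. Its density argument is that of \cite[Lemma A.1]{DK}.

\begin{Pro}\label{pro:interp}
Suppose that \eqref{eq:Hp} holds in degree $k$. Then for every $q$ between $p$ and $p'$, endpoints included, $\Hh_q=\Hh_2$, the $L^2$ Hodge projectors are bounded on $L^q$, and $(\mathscr H_q)$ holds.
\end{Pro}

\begin{proof}
The closed subspace $B_p\oplus B_p^*$ has complement $\Hh_p$ and annihilator $\Hh_{p'}$. One of these two spaces lies in $\Hh_2$, which is finite dimensional. So they have the same finite dimension. By Lemma \ref{lem:incl}, all the spaces $\Hh_q$ in question equal $\Hh_2$.

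The space $\mathscr G=dC_c^\infty+d^*C_c^\infty+\Hh_2$ is dense in $L^2\cap L^p$. Indeed, an element of the dual $L^2+L^{p'}$ that annihilates $\mathscr G$ is harmonic. By Lemma \ref{lem:incl} it lies in $\Hh_2$, so it is zero. The $L^2$ and $L^p$ projectors agree on $\mathscr G$, hence on $L^2\cap L^p$. By self-adjointness and the Riesz--Thorin theorem, the $L^2$ projectors are bounded on $L^q$.

Applying these bounds on $\mathscr G$ and taking closures, we see that $B_q+B_q^*+\Hh_2$ is direct and closed. Its annihilator is $\Hh_{q'}\cap\Hh_2^\perp=\{0\}$, so it is all of $L^q$.
\end{proof}

\section{Harmonic forms and Hodge decomposition}

It remains to understand how $\Hh_q$ depends on $q$. We put
\[
J(q)=\big(b_k(q^+)-b_k(q)\big)+\big(b_{n-k}(q^+)-b_{n-k}(q)\big).
\]

\begin{Pro}\label{pro:jump}
Let $q_0\in(1,\infty)$ with $s(q_0)\notin S_k$, and let $q$ be close enough to $q_0$.
\begin{itemize}
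\item[(a)] If $q<q_0$, then $\Hh^k_q=\Hh^k_{q_0}$.
\item[(b)] If $q>q_0$, a form $\omega\in\Hh^k_q$ lies in $L^{q_0}$ if and only if $\omega_\infty$ and $(*\omega)_\infty$ lie in $\F^{j^+(q_0)}$. Here Proposition \ref{pro:normal} is applied with exponent $q$.
\item[(c)] If $q>q_0$, then $\dim\Hh^k_q-\dim\Hh^k_{q_0}\leq J(q_0)$, with equality if $q_0\geq2$.
\end{itemize}
\end{Pro}

\begin{proof}
Since $A_i$ has volume $O(e^{mi})$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\omega\|_{L^{q_1}(A_i)}\leq Ce^{m(1/q_1-1/q_2)i}\|\omega\|_{L^{q_2}(A_i)}\qquad(q_1\leq q_2).
\end{equation}

(a) Apply \eqref{eq:est} with exponent $q_0$ to the pair $(\omega,*\omega)$, where $\omega\in\Hh_{q_0}$. By \eqref{eq:perdecay}, $\|\omega\|_{L^{q_0}(A_i)}=O(e^{-\delta i})$ with $\delta>0$ independent of $\omega$. We conclude by \eqref{eq:holder}.

(b) In the rest of the proof, $j^\pm=j^\pm(q_0)$. Fix $0<\kappa<\min(1,\dist(s(q_0),S_k))$. We take $q$ so close to $q_0$ that $\kappa<\dist(s(q),S_k)$ and, on every end,
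\[
\epsilon:=m/q_0-m/q<\kappa,\qquad j^+(q)=j^-(q)=j^- .
\]
By \eqref{eq:per} and \eqref{eq:holder}, $\phi_\omega-\omega_\infty\in L^{q_0}$. If $\omega\in L^{q_0}$, then $\phi_\omega\in L^{q_0}$ by \eqref{eq:Kbound}, and so $\omega_\infty\in\F^{j^+}$. The same applies to $*\omega$.

Conversely, suppose that $\omega_\infty$ and $(*\omega)_\infty$ lie in $\F^{j^+}$. For the pair $(\omega,*\omega)$ and the exponent $q$, \eqref{eq:per} gives
\[
y_i=O\big((1+i)e^{-i}+e^{-(j^+-m/q)i}\big).
\]
Since $j^+-m/q>\epsilon$ and $1>\kappa>\epsilon$, \eqref{eq:est} yields $x_i=O(e^{-\delta i})$ with $\delta>\epsilon$. By \eqref{eq:holder}, $\omega\in L^{q_0}$.

(c) For $\zeta\in Z^k_q$, let $c_k(\zeta)$ be the class of $\zeta_\infty$ modulo $\F^{j^+}$. If $\zeta\in\A^k$, then $c_k(\zeta)$ is the class of $\Pi\zeta_Y$, by \eqref{eq:PsiY}. So the continuous map $c_k$ vanishes on $B_q$ and descends to $\overline H{}^k_q(M)\simeq I^k_{j^-}$, where it vanishes on the image of $I^k_{j^+}$. Conversely, if $c_k(\zeta)=0$, then the regularization of $\hat\zeta$ shows that the class of $\zeta$ lies in this image. By Theorem \ref{thm:coh}, $c_k$ therefore has rank $b_k(q_0^+)-b_k(q_0)$. The same holds in degree $n-k$. By (b), the map
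\[
\Hh^k_q\to\im c_k\times\im c_{n-k},\qquad\omega\mapsto\big(c_k(\omega),c_{n-k}(*\omega)\big)
\]
has kernel $\Hh^k_{q_0}$. This proves the inequality.

Suppose $q_0\geq2$. Given $\zeta\in Z^k_q$ and $\xi\in Z^{*k}_q$, use \eqref{eq:moddec} to write $\zeta-\xi=b+b^*+h$ with $b\in B_q$, $b^*\in B^*_q$ and $h\in\Hh_{q'}\subset\Hh_{q_0}$. The form $\omega=\zeta-b=\xi+b^*+h$ is harmonic. It satisfies $c_k(\omega)=c_k(\zeta)$ and $c_{n-k}(*\omega)=c_{n-k}(*\xi)$. So the above map is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
Part (a) consists of Propositions \ref{pro:closed} and \ref{pro:notclosed}.

Assume \eqref{eq:Hp}, and let $q$ lie between $p$ and $p'$. By Proposition \ref{pro:interp}, $(\mathscr H_q)$ holds and $\Hh_q=\Hh_2$. Part (a) shows that $s(q)\notin S_k$ for all such $q$, which is (i). Since $Z_q\cap B_q^*\subset\Hh_q\cap B^*_q=\{0\}$, we have $Z_q=B_q\oplus\Hh_2$. This gives (ii).

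Assume (i) and (ii), and let $p_1\leq p_2$ be the exponents $p,p'$ in increasing order. By (ii) and \eqref{eq:dual}, $J$ vanishes on $[p_1,p_2)$. By (i) and Proposition \ref{pro:jump}, $\dim\Hh_q$ is locally constant on $[p_1,p_2]$. Hence $\Hh_p=\Hh_{p'}$. By (a), $B_p+B_p^*$ is the annihilator of this finite dimensional space, so $L^p=(B_p+B_p^*)\oplus\Hh_p$. Finally, $B_p\cap B_p^*$ is contained both in $\Hh_p$ and in its annihilator, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
(a) Finite dimensionality and the decomposition are in Proposition \ref{pro:closed}. If $\zeta\in Z_p$ is written as $b+b^*+h$ according to \eqref{eq:moddec}, then $\zeta-b$ is a harmonic representative of its class. The closed space $B_{p'}+B^*_{p'}$ is the annihilator of $\Hh_p$, and $\Hh_p\supset\Hh_{p'}\supset B_{p'}\cap B^*_{p'}$. This gives the statement about $L^{p'}$.

(b) By Proposition \ref{pro:jump}, $\dim\Hh_p=b_k(2)+\sum_{2\leq q<p}J(q)$. By \eqref{eq:dual}, this equals
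\[
b_k(2)+\sum_{2\leq q<p}\big(b_k(q^+)-b_k(q)\big)+\sum_{p'<q\leq2}\big(b_k(q^-)-b_k(q)\big).
\]
Summing the jumps of $b_k$ between $p'$ and $2$, we see that the first and last terms add up to $b_k(p')+\sum_{p'\leq q<2}(b_k(q^+)-b_k(q))$.

(c) For conical ends $d_YW=0$, so $\phi_\zeta=\zeta_\infty$ whatever the exponent. The period thus vanishes on $dC_c^\infty$, hence on $B_p$. Let $\omega\in B_p\cap B_p^*$, so that $\phi_\omega=\phi_{*\omega}=0$. Let $q_0$ be the infimum of the $q\in[p',p]$ with $\omega\in L^q$. Proposition \ref{pro:jump}(b) gives $\omega\in L^{q_0}$, and then Proposition \ref{pro:jump}(a) forces $q_0=p'$. So $\omega\in\Hh_{p'}$, and $\omega=0$ by \eqref{eq:moddec}. The dimension formula follows from \eqref{eq:dual}, \eqref{eq:moddec} and the exact sequence
\[
0\to B_p\cap B_p^*\to\Hh_p\to Z_p/B_p\oplus Z_p^*/B_p^*\to L^p/(B_p+B_p^*)\to0,
\]
in which the last non-trivial map is induced by $(\zeta,\xi)\mapsto\zeta-\xi$.
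\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ale}]
The eigenvalues on exact $k$-forms on $S^{n-1}$, and hence on its quotients, are at least $k(n-k)$ \cite{GM}. So $s_k\geq\frac12$, and $s(p)<s_k$ for all $p$. In degrees $0$ and $n$ we have $b_k\equiv0$, as $M$ is connected and has infinite volume.

Let $n\geq3$. Then $H^l(Y)=0$ for $0<l<n-1$. So $H^k_c(M)\to H^k(M)$ is bijective for $2\leq k\leq n-2$. For $k=1$ it is onto, with kernel of dimension $N-1$. By \eqref{eq:conic}, $b_k$ is constant in the first case, while $b_1$ takes one value on $(1,n)$ and a value smaller by $N-1$ on $[n,\infty)$. For $k=1$ and $p\geq n$, Theorem \ref{thm:mod} gives $\dim\Hh_p=b_1(p')$ and $\dim\Hh_{p'}=b_1(p)$. Part (a) now follows from Theorems \ref{thm:hodge} and \ref{thm:mod}, the degree $n-1$ being reduced to degree $1$ by the Hodge star.

Let $n=2$. Then $H^1_c(M)$ and $H^1(M)$ have dimension $2\gamma+N-1$, and the map between them has rank $2\gamma$. This gives the values of $b_1$. For $p>2$, Theorem \ref{thm:mod} gives $\dim\Hh_p=2\gamma+2(N-1)$ and $\dim\Hh_{p'}=2\gamma$, so that $\Hh_{p'}=\Hh_2$. Part (b) follows.
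\end{proof}

\begin{Rem}\label{rem:ker}
Suppose that $M$ is ALE with the decay assumptions of \cite{DK}, and that $\omega\in L^p$ satisfies $\Delta\omega=0$. Then $\omega\in\Hh_p$. For $n\geq3$ this is \cite[Propositions 2.1 and 2.3]{DK}. For $n=2$, the geometry being bounded, elliptic regularity lets us assume $p\geq2$. Caccioppoli's inequality then gives
\[
\int_{r\leq R}|d\omega|^2+|d^*\omega|^2\leq CR^{-2}\int_{r\leq2R}|\omega|^2\leq CR^{-4/p}\|\omega\|_p^2\to0 .
\]
\end{Rem}

\begin{Exa}\label{ex:tn}
For Taub--NUT space, $M=\R^4$, $Y=S^3\to S^2$ is the Hopf fibration and $m=3$. The bundles $\mathbf H^0$ and $\mathbf H^1$ are trivial, with constant metrics, and $\mu\geq2$. So $s_k\geq\frac12$.

All the groups $I^1_j$ vanish, and so do $I^2_1=H^2(M)$ and $I^2_3=H^2_c(M)$. In the definition of $I^2_2$, the forms $\omega_Y$ and $\alpha_Y$ are pulled back from $S^2$, which gives $I^2_2\simeq H^2(S^2)$. Hence $b_k\equiv0$ for $k\neq2$, while $b_2$ equals $1$ on $(\frac32,3)$ and $0$ elsewhere. So \eqref{eq:Hp} holds for all $p$ if $k\neq2$, and exactly for $\frac32<p<3$ if $k=2$.

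For $p\geq3$ we have $b_2(p)=b_2(p')=0$, so the $L^2$ harmonic $2$-form lies in $B_p\cap B^*_p$. Thus it is not enough to test condition (ii) of Theorem \ref{thm:hodge} at the endpoints. The example also shows that Theorem \ref{thm:mod}(c) does not extend to fibred ends.
\end{Exa}

\section{$L^p$ Hodge--Sobolev decompositions}

In this section the ends are conical, and we assume in addition that $|\nabla^{g_0}g|=O(r^{-1})$. Let $\dot W^{1,p}$ be the completion of $C_c^\infty$ for the norm $\|\nabla\alpha\|_p$. The differential extends to a bounded map
\begin{equation}\label{eq:dW}
d:\dot W^{1,p}(\Lambda^{k-1}M)\to B^k_p .
\end{equation}

\begin{Thm}\label{thm:sob}
Let $1\leq k\leq n$ and $p\in(1,\infty)$. The map \eqref{eq:dW} fails to be onto if and only if $k\geq2$, $kp=n$ and $H^{k-1}(Y)\neq0$.
\end{Thm}

\begin{proof}
For $k=1$ the map is an isometry with dense range. Let $k\geq2$, and suppose first that we are not in the exceptional case.

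We claim that every $\zeta\in B_p^k$ has a primitive $\alpha$ with $\alpha/r\in L^p$. We have $\zeta=d(\chi K\zeta+\chi\Psi)+\hat\zeta$, and $\chi K\zeta/r\in L^p$. If $kp\neq n$, then $a_\beta=n/p-k\neq0$, and Hardy's inequality with \eqref{eq:psi} gives $\chi\Psi/r\in L^p$. If $kp=n$, then $W^{k-1}=0$ and $\Psi=0$.

Since $\Lambda\zeta=0$, we have $\hat\zeta=d\alpha'$, where $\alpha'\in L^p_\loc$ is eventually equal to some $\alpha'_Y\in\F^{j^-(p)-1}$. If $kp<n$, then $\alpha'_Y=0$. If $kp>n$, then $\alpha'/r=O(r^{-k})$ is in $L^p$. If $kp=n$, then $d_Y\alpha'_Y=\zeta_\infty=0$, so $\alpha'_Y=d_Y\theta$ for some $\theta$, and we replace $\alpha'$ by $\alpha'-d(\chi\theta)$. The claim follows.

Cover $M$, with bounded multiplicity, by coordinate balls $U_a$ of radius comparable to $r$, in which the rescaled metric is uniformly bounded in $C^1$ and uniformly comparable to the Euclidean one. Let $(\rho_a)$ be a subordinate partition of unity with $|d\rho_a|\leq C/r$. The Bogovski\u{\i} operator \cite{CM} turns the differential of a compactly supported form in a ball, when this differential is in $L^p$, into a primitive in $W_0^{1,p}$, and it is bounded from $L^p$ to $W^{1,p}$. We thus obtain $\alpha_a\in W^{1,p}_0(U_a)$ with $d\alpha_a=d(\rho_a\alpha)$ and
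\[
\|\nabla\alpha_a\|_p\leq C\big(\|\zeta\|_{L^p(U_a)}+\|\alpha/r\|_{L^p(U_a)}\big).
\]
The series $\sum\alpha_a$ converges in $\dot W^{1,p}$, and its differential is $\zeta$.

In the exceptional case, take $0\neq e\in W^{k-1}$ and $f=\chi\log(2+t)$. Since $f'\in L^p(dt)$, the form $\zeta=d(fe)$ is in $L^p$. It lies in $B_p$, as one sees by truncating $f'$ and using Lemma \ref{lem:cut}. Suppose that $\zeta=d\alpha$ with $\alpha\in\dot W^{1,p}$. As $p<n$, the inequalities of Kato and Hardy give $\alpha/r\in L^p$ on the ends. There $\alpha-fe$ is closed, so the part of $\Pi\alpha$ not involving $dt$ is $f(t)e+e'$, with $e'\in W$ constant. By \eqref{eq:norm} and \eqref{eq:Kbound}, this function must lie in $L^p(dt)$. That is impossible, since $f\to\infty$.
\end{proof}

On an ALE manifold the exceptional case never occurs. The open mapping theorem and the Hodge star therefore give:

\begin{Cor}
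Let $M$ be ALE of dimension $n\geq2$, with $|\nabla^{g_0}g|=O(r^{-1})$, and let $k\in\{0,\dots,n\}$. Suppose that $p\geq2$, or that \eqref{eq:Hp} holds. Then every $\omega\in L^p(\Lambda^kM)$ can be written
\[
\omega=d\alpha+d^*\beta+h,\qquad\|\alpha\|_{\dot W^{1,p}}+\|\beta\|_{\dot W^{1,p}}\leq C\|\omega\|_p,
\]
with $h\in\Hh_{p'}$, and the three terms are unique. In particular this holds for $p=n$.
\end{Cor}

\appendix

\section{A filtered homotopy operator}

\begin{proof}[Proof of Lemma \ref{lem:hom}]
We start from de Rham's regularization by averaging \cite{dR}, using only flows that preserve the fibration. Choose vector fields $X_1,\dots,X_L$ that span $TY$ at every point, each being vertical or the horizontal lift of a field on $\Sigma$. For $u\in\R^L$, let $\Phi_u$ be the time-one flow of $X_u=\sum u_aX_a$. It maps fibres to fibres, so $\Phi_u^*$ preserves each $\F^j$. Let $\rho\in C_c^\infty(\R^L)$ have integral $1$ and small support around $0$, and set
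\[
\mathcal R=\int\Phi_u^*\,\rho(u)\,du,\qquad Q=-\int\!\!\int_0^1\Phi_{\tau u}^*\,\iota_{X_u}\,d\tau\,\rho(u)\,du .
\]
Cartan's formula gives $1-\mathcal R=d_YQ+Qd_Y$. The operator $Q$ and its adjoint are continuous on smooth forms and on $L^p$, and $Q\F^j\subset\F^{j-1}$. The operator $\mathcal R$ commutes with $d_Y$ and preserves the filtration. It has a smooth kernel, because $u\mapsto\Phi_u(y)$ is a submersion near $0$.

(The same formulas on $M$, with compactly supported fields that span $TM$ near a given compact set, provide the regularization used in Section 3.)

The operator $\mathcal R$ is compact on $L^2$. Let $\Pi_1$ be its Riesz projection for the eigenvalue $1$, and let $G$ be the inverse of $1-\mathcal R$ on $\ker\Pi_1$, extended by $0$ on $W_1=\im\Pi_1$. Both are contour integrals of the resolvent of $\mathcal R$, so they commute with $d_Y$. The resolvent preserves the $L^2$ closure of $\F^j$. This is clear for large values of the spectral parameter, and extends analytically to the resolvent set, which is connected. Hence $\Pi_1$ and $G$ preserve the filtration. The finite rank operator $\Pi_1$ has a smooth kernel, and so does
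\[
G-1=-\Pi_1+\mathcal R(1-\Pi_1)+\mathcal RG\mathcal R .
\]
Thus $K_1=QG$ and $\Pi_1$ satisfy all our requirements, except possibly the last condition in (c).

A finite dimensional filtered complex has a basis of homogeneous elements, adapted to the filtration, such that the differential sends each basis vector either to $0$ or to another basis vector, no basis vector being hit twice \cite{Ba}. Take such a basis of $W_1$. Call a pair $e\mapsto e'=d_Ye$ \emph{short} if the filtration level of $e'$ exceeds that of $e$ by at most $1$. Let $\Pi'$ be the projection of $W_1$ that kills the short pairs and fixes the other basis vectors. Put $K'e'=e$ for each short pair, and $K'=0$ on the other basis vectors. Then $d_YK'+K'd_Y=1-\Pi'$ on $W_1$. The operators $\Pi=\Pi'\Pi_1$ and $K=K_1+K'\Pi_1$ have all the stated properties.
\end{proof}

\section{Local estimates}

We use the classical method of freezing coefficients, taking care that the estimates are uniform as the fibres collapse.

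Let $F$ be a closed oriented Riemannian manifold, possibly a point. On the product $\R^m_x\times F$, with Hodge star $*_e$, consider $D=Rd_F+d_x$ for $R\geq1$. Then $DD^*+D^*D=\Delta_x+R^2\Delta_F$. We split forms into their part that is harmonic along $F$ and the orthogonal part. Let $G$ be convolution with the Euclidean fundamental solution on the first part, and the inverse of $\Delta_x+R^2\Delta_F$ on the second. Put $P=DD^*G$. For $1<p<\infty$ the following hold.
\begin{enumerate}
\item On the first part, $DG$ and $D^*G$ do not depend on $R$, and are convolutions with kernels of size $O(|x|^{1-m})$. On the second part, they have norm $O(R^{-1})$ on $L^p$.
\item The operator $P$ is bounded on $L^p$, uniformly in $R$, and converges strongly as $R\to\infty$.
\end{enumerate}
Indeed, a dilation in $x$ conjugates $D$ to $R(d_F+d_x)$, which reduces the bounds to the case $R=1$. On the first part, $P$ is a Calder\'on--Zygmund operator. On the second, the heat semigroup $e^{-\tau\Delta_x}e^{-\tau\Delta_F}$ decays exponentially on $L^p$. So $G$ is bounded on $L^p$, and maps $L^p$ to $W^{2,p}$ by elliptic regularity. Finally, on an eigenspace of $\Delta_F$, $P$ is a Fourier multiplier of norm at most $1$ that converges pointwise as $R\to\infty$. This gives strong convergence on $L^2$. It extends to $L^p$ by H\"older's inequality and the uniform bounds for other exponents.

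Let $U\subset\R^m$ be a ball and $E$ a bounded endomorphism of the bundle of forms over $U\times F$. Suppose that $\zeta,\xi,f\in L^p(U\times F)$ satisfy
\[
D\zeta=0,\qquad D^*\xi=0,\qquad(1+E)\zeta=\xi+f .
\]
For $\rho\in C_c^\infty(U)$ we have $\rho\zeta=P(\rho\zeta)+D^*G(d\rho\wedge\zeta)$ and $P(\rho\xi)=-DG(\iota_{\nabla\rho}\xi)$. Therefore
\begin{equation}\label{eq:local}
(1+PE)(\rho\zeta)=D^*G(d\rho\wedge\zeta)-DG(\iota_{\nabla\rho}\xi)+P(\rho f).
\end{equation}
We read this identity on $U\times F$. If $\sup|E|$ is small enough, $1+PE$ is inverted on $L^p(U\times F)$ by a Neumann series, uniformly in $R$. By (2), the inverse converges strongly as $R\to\infty$.

\begin{proof}[Proof of Lemma \ref{lem:compact}]
(a) Fix $x_0\in\R\times\Sigma$. Take coordinates $x\in U$ near $x_0$ in which the cone metric is Euclidean at $x_0$, and trivialize the fibration over $U$. In fibre coordinates $w$, the vertical coframe has the form $dw^a+\Gamma^a$, where the $\Gamma^a$ are combinations of the $dx^b$. Consider the automorphism of the exterior algebra
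\[
dx^b\mapsto dx^b,\qquad dw^a+\Gamma^a\mapsto dw^a+R^{-1}\Gamma^a .
\]
It is the inverse of our rescaling of horizontal degrees, followed by the corresponding rescaling for the product splitting. So it is globally defined on $U\times F$, and it conjugates $d_R$ to $D=Rd_F+d_x$. As $R\to\infty$ it converges uniformly to an automorphism. The limit carries $*_0$ to the star $*'$ of the metric $e^{2t}(dt^2+\pi^*h)+g_F(x)$ for which the product splitting is orthogonal.

Give $F$ the metric $g_F(x_0)$ and write $*'=*_e(1+E)$. After shrinking $U$, the endomorphism $E$ is as small as we wish. We apply the automorphism to $\zeta_\nu$ and $\eta_\nu$ without changing the notation. Then $\xi_\nu=*_e^{-1}\eta_\nu$ is $D^*$-closed, and $(1+E)\zeta_\nu=\xi_\nu+f_\nu$ with $f_\nu\to0$ in $L^p(U\times F)$.

By (1), a subsequence of the right-hand side of \eqref{eq:local} converges in $L^p(U\times F)$. Indeed, the contribution of the first part is given by a fixed compact operator, and everything else tends to $0$. Since $(1+PE)^{-1}$ converges strongly, $\rho\zeta_\nu$ converges along this subsequence. A covering and a diagonal argument complete the proof.

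(b) We argue in the same way in small coordinate balls of $M$, with $F$ a point and $m=n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:incl}]
The metric $g_0$ has bounded geometry on the ends, $|g-g_0|\to0$, and $g$ is continuous. So, given $\varepsilon>0$, we can cover $M$ with bounded multiplicity by coordinate balls $U_a$ of one fixed radius, in which $g$ is $\varepsilon$-close to the Euclidean metric. We may assume that the concentric balls $U_a'$ of half the radius still cover $M$.

A harmonic form $\omega$ is smooth, and satisfies \eqref{eq:local} in $U_a$ with $F$ a point, $\zeta=\omega$, $\xi=(1+E)\omega$ and $f=0$. The operators $DG$ and $D^*G$ map $L^{q_1}(U_a)$ to $L^{q_2}(U_a)$ when $0\leq1/q_1-1/q_2<1/n$. For $\varepsilon$ small, finitely many applications of \eqref{eq:local} on shrinking balls give
\[
\|\omega\|_{L^q(U'_a)}\leq C\|\omega\|_{L^p(U_a)},
\]
with $C$ independent of $a$. If $\omega\in L^p+L^q$, the right-hand side is $q$-summable in $a$.
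\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} S. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994), 93--115.

\bibitem{Br} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{CCH} G. Carron, T. Coulhon and A. Hassell, \emph{Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends}, Duke Math. J. 133 (2006), 59--93.

\bibitem{Ch} J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Differential Geom. 18 (1983), 575--657.

\bibitem{CM} M. Costabel and A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010), 297--320.

\bibitem{dR} G. de Rham, \emph{Differentiable Manifolds}, Springer, 1984.

\bibitem{DK} B. Devyver and K. Kr\"oncke, \emph{$L^p$ cohomology and Hodge decomposition for ALE manifolds}, arXiv:2305.10007.

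\bibitem{GM} S. Gallot and D. Meyer, \emph{Op\'erateur de courbure et laplacien des formes diff\'erentielles d'une vari\'et\'e riemannienne}, J. Math. Pures Appl. 54 (1975), 259--284.

\bibitem{GKS} V. Gol'dshtein, V. Kuz'minov and I. Shvedov, \emph{Reduced $L_p$-cohomology of warped cylinders}, Siberian Math. J. 31 (1990).

\bibitem{GTV} D. Grieser, M. Talebi and B. Vertman, \emph{Spectral geometry on manifolds with fibred boundary metrics I: Low energy resolvent}, J. \'Ec. polytech. Math. 9 (2022), 959--1019.

\bibitem{GS} C. Guillarmou and D. Sher, \emph{Low energy resolvent for the Hodge Laplacian: applications to Riesz transform, Sobolev estimates and analytic torsion}, Int. Math. Res. Not. (2015), arXiv:1310.4694.

\bibitem{HS} A. Hassell and A. Sikora, \emph{Riesz transforms on a class of non-doubling manifolds}, Comm. Partial Differential Equations 44 (2019).

\bibitem{HHM} T. Hausel, E. Hunsicker and R. Mazzeo, \emph{Hodge cohomology of gravitational instantons}, Duke Math. J. 122 (2004), 485--548.

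\bibitem{He} D. He, \emph{Riesz transform on complete Riemannian manifolds via harmonic annihilation}, arXiv:2612.03371.

\bibitem{KR} C. Kottke and F. Rochon, \emph{$L^2$-cohomology of quasi-fibered boundary metrics}, Invent. Math. 236 (2024), arXiv:2103.16655.

\bibitem{MM} R. Mazzeo and R. Melrose, \emph{The adiabatic limit, Hodge cohomology and Leray's spectral sequence for a fibration}, J. Differential Geom. 31 (1990), 185--213.

\bibitem{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem{Yo} B. Youssin, \emph{$L^p$ cohomology of cones and horns}, J. Differential Geom. 39 (1994), 559--603.

\end{thebibliography}

\end{document}
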